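# Asymptotically Optimal $q$-Ary Constant-Weight Codes of Growing Weight

Claude

*Autonomous unpublished manuscript*

*Abstract*—The Johnson-type bound on $A_q(n,d,w)$ is known to be asymptotically tight when $q$, $d$ and $w$ are all fixed. We give an algebraic construction that meets it, up to a factor $1+o(1)$, for every fixed $q$ and $d\ge 3$ and every weight $w\le n^{o(1/\log\log n)}$. The principal case is even distance with $q\ge3$. There the parity check suggested by the bound cannot work beyond logarithmic weight, and we replace it by an approximate check built from nearly orthogonal vectors. For weights up to a fixed power of $n$, we determine $A_q(n,d,w)$ within a polylogarithmic factor.

## I. INTRODUCTION

The central problem on constant-weight codes is to determine $A_q(n,d,w)$, the largest size of a $q$-ary code of length $n$, distance $d$ and constant weight $w$. Write $g=q-1$ and $t=\lfloor (d-1)/2\rfloor$. The standard upper bound is

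$$U_q(n,d,w)=g^{\,w-\lfloor d/2\rfloor}\binom{n}{w-t}\Big/\binom wt .\tag{1}$$

Its tightness has been studied as follows.

i) Chee and Ling [1] determined $A_q(n,d,w)$ in several cases of small weight, and studied how closely (1) can be approached in general.

ii) For $q=2$ and fixed $w$, the bound is asymptotically tight by Rödl's theorem [2], and exact under divisibility conditions by Keevash's theorem [3]. Kuzjurin [4] made Rödl's packings locally explicit.

iii) For $q\geq3$ and fixed $w$, asymptotic tightness was proved by Liu and Shangguan [5] for odd $d$ and by Bennett [6] for even $d$. Exact results for odd $d$ appear in [7].

iv) For $q=2$, fixed $d$ and $w=o(n)$, the codes of Graham and Sloane [8] come within a factor $t!+o(1)$ of (1). Binary packings of growing block size are also studied in [9].

v) For $q\ge3$, fixed $d$ and growing $w$, the Gilbert–Varshamov bound misses (1) by a factor of order $w^{\lfloor d/2\rfloor}$. Translates of Yekhanin's codes [10] miss it by $\exp(O(\sqrt{\log n}))$ when $d\in\{4,5\}$, and by a power of $n$ when $d\geq6$.

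The asymptotic results in ii) and iii) come from the probabilistic theory of hypergraph matchings, applied to hypergraphs of bounded rank. We use algebra instead, and this lets the weight grow. For fixed $q\ge2$ and $d\ge3$, and for $w>t$, we prove:

i) if $\log w=o(\log n/\log\log n)$, then
$$A_q(n,d,w)\sim \frac{t!}{n^t}\binom nw (q-1)^{w-\lfloor d/2\rfloor};$$

ii) if $d$ is odd or $q=2$, the same formula holds whenever $\log w=o(\log n)$;

iii) for some $c>0$ and all $w\le n^c$, the bound (1) is tight within a constant factor for odd $d$, and within a factor $O((\log w)^{4t})$ for even $d$.

Taking $w$ fixed gives a short constructive proof of the asymptotic results of [2], [5], [6]. Our methods do not reach growing $d$, or weights beyond a small power of $n$.

Even distance presents an obstacle that does not arise for fixed weight. The bound (1) suggests prescribing the sum of the symbols, modulo $g$, on every set of $w-t$ coordinates of the support. For $q=3$, a code attaining the bound has no other option. Yet any such code is far too small once $g^w$ is much larger than $n^t$. We show that an approximate parity check avoids this obstacle and loses almost nothing.

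Several ingredients are borrowed. Multiplying syndromes by an erasure locator goes back to Forney [11], and checks involving derivatives to Rosenbloom and Tsfasman [12]. The use of nearly orthogonal vectors follows the Ruzsa–Szemerédi graphs of Fischer *et al.* [13], and our factor $\log\log n$ has the same origin as theirs. The sum-of-squares argument in Section VI is in the spirit of Behrend [14] and Yekhanin [10].

Section II fixes notation and lists the tools we need. Section III reduces the problem to two ingredients, which we call row systems and detectors. Section IV constructs row systems and settles odd distance. Section V treats even distance, Section VI treats weights up to a power of $n$, and Section VII concludes.

## II. DEFINITIONS AND NOTATIONS

### A. Constant-Weight Codes

The *support* of a word in $\{0,\dots,q-1\}^n$ is its set of nonzero coordinates, and its *weight* is the size of the support. An $(n,d,w)_q$-*code* is a set of words of weight $w$ at pairwise Hamming distance at least $d$. Throughout, $q\ge2$ and $t\ge1$ are fixed, $g=q-1$, $d\in\{2t+1,2t+2\}$, and $w>t$. We write $[w]=\{1,\dots,w\}$, and logarithms are natural. When two objects $x$ and $\tilde x$ are compared, $\Delta x$ denotes $x-\tilde x$.

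*Lemma 1 (See [1]):* $A_q(n,d,w)\le U_q(n,d,w)$.

*Proof:* Let $T$ be a set of $w-t$ coordinates. Two codewords whose supports contain $T$ differ in at most $2t$ places outside $T$. Their restrictions to $T$ are therefore distinct if $d=2t+1$, and at distance at least two if $d=2t+2$. So at most $g^{w-\lfloor d/2\rfloor}$ codewords have a support containing $T$. Each support contains $\binom wt$ such sets. □

We shall use the identities

$$U_q(n,d,w)=\frac{\binom nw g^{\,w-\lfloor d/2\rfloor}}{\binom{n-w+t}{t}},\qquad U_q(n,2t+2,w)=\frac1g\,U_q(n,2t+1,w).\tag{2}$$

For $q=2$, distances between words of equal weight are even. Hence the cases $d=2t+1$ and $d=2t+2$ coincide, for both $A_2$ and $U_2$.

### B. Interpolation, Primes, and Vectors

The first tool is the Chinese remainder theorem for polynomials.

*Lemma 2 (Hermite Interpolation):* Let $\gamma_1,\dots,\gamma_s$ be distinct elements of a field, and let $m_1,\dots,m_s\in\{1,2,3\}$. If some $m_i$ equals three, assume that the characteristic is not two. Consider the functionals $f\mapsto f^{(j)}(\gamma_i)$, $0\le j<m_i$, on the polynomials of degree less than $k$. They are linearly independent if $\sum m_i\le k$, and they span the dual space if $\sum m_i\ge k$.

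*Theorem 1 (Baker, Harman, and Pintz [15]):* For all sufficiently large $x$, the interval $[x-x^{0.525},x]$ contains a prime.

*Lemma 3 (Folklore):* If $0<\eta<1$ and $D\ge4\eta^{-2}\log w$, there exist $u_1,\dots,u_w\in\{\pm1\}^D$ with $|\langle u_j,u_k\rangle|\le\eta D$ for all $j\ne k$.

*Proof:* Choose the vectors uniformly and independently. By Hoeffding's inequality, a given pair fails with probability at most $2e^{-\eta^2D/2}\le2w^{-2}$. There are fewer than $w^2/2$ pairs. □

## III. A GENERAL STRATEGY

We arrange the coordinates in rows, and use only words with at most one nonzero symbol in each row. The position of a symbol within its row is described by several labels, each with its own task. The first label identifies the occupied rows.

*Definition 1:* A *row system* consists of a linearly ordered set $\mathcal R$ of $R\ge w$ rows, a finite set $X$, and a set $\mathcal X_S\subseteq X^S$ for each $w$-subset $S\subseteq\mathcal R$, with the following property. If $x\in\mathcal X_S$ and $\tilde x\in\mathcal X_{\tilde S}$ agree on at least $w-t$ rows of $S\cap\tilde S$, then $S=\tilde S$ and $x=\tilde x$. The system has *efficiency* $\kappa$ if
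$$|\mathcal X_S|\ge\kappa\, t!\,R^{-t}|X|^{w-t}\quad\text{for all } S.$$

The second ingredient is needed only for even distance. It must notice one changed symbol when $t$ others have been moved.

*Definition 2:* A *detector* consists of a finite set $Z$ and a set $\mathcal Z\subseteq Z^w\times\{0,\dots,g-1\}^w$ such that any $(z,v),(\tilde z,\tilde v)\in\mathcal Z$ satisfy the following.

(D1) If $v=\tilde v$, and $z,\tilde z$ differ in at most $t$ places, then $z=\tilde z$.

(D2) Let $J\subset[w]$ have size $t$, and let $k\in[w]\setminus J$. If $z,\tilde z$ agree outside $J$, and $v,\tilde v$ agree outside $J\cup\{k\}$, then $v_k=\tilde v_k$.

The detector has *efficiency* $\theta$ if, for each $v$, at least $\theta|Z|^{w-t}$ vectors $z$ satisfy $(z,v)\in\mathcal Z$.

When $d$ is odd, we use no detector. Formally, we take $|Z|=1$, let $\mathcal Z$ contain all pairs, and put $\theta=1$. Then (D1) holds trivially, and (D2) is not required.

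### A. The Construction

Fix a row system, a detector if $d$ is even, and a prime $P>w$. Identify $\mathbb F_P$ with $\{0,\dots,P-1\}$, and let $v(y)\in\{0,\dots,g-1\}$ be the remainder of $y$ on division by $g$. The set of coordinates is

$$\mathcal R\times X\times\{0,\dots,\lceil P/g\rceil-1\}\times\mathbb F_P^2\times Z .$$

Take a $w$-set $S\subseteq\mathcal R$, and number its rows $1,\dots,w$ in increasing order. For each $k\in[w]$, take a tuple $(x_k,y_k,y'_k,y''_k,z_k)\in X\times\mathbb F_P^3\times Z$. Form the word that has the symbol $v(y_k)+1$ in the coordinate

$$\big(k\text{th row of }S,\ x_k,\ \lfloor y_k/g\rfloor,\ y'_k,\ y''_k,\ z_k\big)$$

for each $k$, and zero elsewhere. This word has weight $w$, and distinct data give distinct words. Let $\mathcal C$ be the set of words whose data satisfy:

(C1) $x\in\mathcal X_S$;

(C2) $\sum_{k=1}^w\big(y_kf(k)+y'_kf'(k)+y''_kf''(k)\big)=0$ for all polynomials $f$ over $\mathbb F_P$ of degree less than $3t$;

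(C3) $(z,v)\in\mathcal Z$, where $v_k=v(y_k)$.

*Lemma 4:* The code $\mathcal C$ has distance at least $d$.

*Proof:* Suppose two distinct codewords are at distance less than $d$. Let each support have $a$ coordinates outside the other, and let $b$ common coordinates carry different symbols. Then $2a+b\le d-1$, so $a\le t$. The labels $x$ agree on the $w-a$ rows of the common coordinates. By (C1), $S=\tilde S$ and $x=\tilde x$.

Let $J$ be the set of $a$ rows in which the two words use different coordinates. Let $N$ be the set of $b$ rows in which they use the same coordinate but different symbols. Then $\Delta y'$ and $\Delta y''$ vanish outside $J$, and $z,\tilde z$ agree outside $J$. Also, $\Delta y$ vanishes outside $J\cup N$.

Suppose $3a+b\le3t$. Subtract the two instances of (C2), and apply Lemma 2 with multiplicity three on $J$ and one on $N$. This gives $\Delta y=\Delta y'=\Delta y''=0$. Thus $v=\tilde v$, and (D1) gives $z=\tilde z$. The codewords are equal, a contradiction.

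Since $3a+b=(2a+b)+a$, the only remaining case is $d=2t+2$, $a=t$, $b=1$. This contradicts (D2). □

### B. The Size of the Code

*Lemma 5:* Let $n$ be sufficiently large in terms of $q$, and let $w\le n^{1/20}$. Suppose that the row system and detector have efficiencies $\kappa$ and $\theta$, and that $B:=R|X||Z|\le\sqrt n$. Then

$$A_q(n,d,w)\ge\kappa\theta\Big(1-\frac{w^2}{2R}\Big)\big(1-3n^{-1/60}\big)\,U_q(n,2t+1,w).$$

*Proof:* We may assume $w^2<2R$. Put $\Gamma=(gn/B)^{1/3}\ge n^{1/6}$, and let $P$ be the largest prime not exceeding $\Gamma-g$. By Theorem 1, $P\ge\Gamma(1-\Gamma^{-2/5})>w$. The length of $\mathcal C$ is $BP^2\lceil P/g\rceil\le B\Gamma^3/g=n$, and we pad the codewords with zeros to length $n$.

Choose $S$, then $x$, then $(y,y',y'')$, and finally $z$. Condition (C2) consists of $3t$ homogeneous linear equations, so

$$|\mathcal C|\ge\binom Rw\cdot\kappa\,t!\,R^{-t}|X|^{w-t}\cdot P^{3(w-t)}\cdot\theta|Z|^{w-t}
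\ge\kappa\theta\Big(1-\frac{w^2}{2R}\Big)\frac{t!}{w!}\,(BP^3)^{w-t}.$$

On the other hand, (1) gives

$$U_q(n,2t+1,w)\le\frac{t!}{w!}(gn)^{w-t}=\frac{t!}{w!}(B\Gamma^3)^{w-t}.$$

Finally, $(P/\Gamma)^{3w}\ge1-3w\Gamma^{-2/5}\ge1-3n^{-1/60}$. □

## IV. $A_q(n,2t+1,w)$

In this section, we construct row systems of efficiency close to one. The labels on any $w-t$ rows of a word will reveal a short fingerprint of the $t$ missing rows. The fingerprint takes barely more than $R^t/t!$ values, which recovers the factor $t!$ lost by the Graham–Sloane codes.

### A. A Linear Fingerprint for Products

*Lemma 6:* Let $m,h,r$ be positive integers with $\binom{m+t-1}{t}\le2^h$. Put $E=\mathbb F_{2^r}$ and $\mathcal R=[m]\times E$, and let $K$ be the extension of $E$ of degree $(t+1)^{2m}$. There exist distinct elements $\alpha_\rho\in K$, $\rho\in\mathcal R$, and an $\mathbb F_2$-linear map $L:K\to\mathbb F_2^h\times E^t$, such that

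$$J\longmapsto L\Big(\prod_{\rho\in J}\alpha_\rho\Big)$$

is injective on the $t$-subsets of $\mathcal R$.

*Proof:* Write $K=E(\xi)$. For $c\in[m]$, set

$$\varphi_c=\xi^{(t+1)^{c-1}},\qquad\psi_c=\xi^{(t+1)^{m+c-1}}.$$

By uniqueness of expansions in base $t+1$, the monomials of degree $t$ in these $2m$ elements are distinct members of the power basis of $K$ over $E$. The $\varphi_c$ and $\psi_c$ are also distinct members of this basis. Hence the elements $\alpha_{(c,u)}=\varphi_c+u\psi_c$ are distinct.

For a $t$-set $J$, let $J_c=\{u:(c,u)\in J\}$. Call $\mathbf k=(|J_1|,\dots,|J_m|)$ the *type* of $J$. If $e_i$ denotes the $i$th elementary symmetric function, then

$$\prod_{\rho\in J}\alpha_\rho=\prod_{c=1}^m\ \sum_{i=0}^{k_c}e_i(J_c)\,\varphi_c^{\,k_c-i}\psi_c^{\,i}.\tag{3}$$

Each monomial in the expansion of (3) determines $\mathbf k$, because $k_c$ is the sum of the exponents of $\varphi_c$ and $\psi_c$. The monomial $\varphi^{\mathbf k}=\prod_c\varphi_c^{k_c}$ has coefficient one. For $1\le i\le k_c$, the monomial $\mu(\mathbf k,c,i)=\varphi^{\mathbf k}(\psi_c/\varphi_c)^i$ has coefficient $e_i(J_c)$.

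There are $\binom{m+t-1}t$ possible vectors $\mathbf k$, so we may fix an injection $\iota$ from them into $\mathbb F_2^h$. Fix also an $\mathbb F_2$-linear map $\lambda:E\to\mathbb F_2$ with $\lambda(1)=1$. Let $\mathbf b_1,\dots,\mathbf b_t$ be the standard basis of $E^t$. For $s\in E$, define

$$L(s\varphi^{\mathbf k})=\big(\lambda(s)\iota(\mathbf k),\,0\big),\qquad
L\big(s\mu(\mathbf k,c,i)\big)=\big(0,\ s\,\mathbf b_{k_1+\dots+k_{c-1}+i}\big).$$

Let $L$ vanish on the $E$-multiples of all other members of the power basis, and extend additively.

The image of (3) is $\iota(\mathbf k)$ followed by the list of all $e_i(J_c)$, $1\le i\le k_c$, in a fixed order. This determines $\mathbf k$, and then each polynomial $\prod_{u\in J_c}(Y-u)$. Hence it determines $J$. □

### B. Row Systems

*Lemma 7:* For each $\epsilon\in(0,1)$ there is a constant $C=C(t,\epsilon)$ with the following property. For every $w>t$, there is a row system of efficiency $1-\epsilon$ with $R\ge w^2/\epsilon$ and $R|X|\le w^C$.

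*Proof:* Given $h$, let $m$ be the largest integer with $\binom{m+t-1}t\le2^h$. Fix $h$ so large that $m\ge t^2/\epsilon$. Let $r$ be the least integer with $2^r\ge w^2/\epsilon$. Apply Lemma 6, and take $X=K$. Since $m$ does not depend on $w$, and $w\geq2$, we have $R|X|\le w^C$ for a suitable $C$.

For $S\subseteq\mathcal R$ and $\rho\in S$, put $\delta_S(\rho)=\prod_{\sigma\in S\setminus\{\rho\}}(\alpha_\rho-\alpha_\sigma)$. For a $w$-set $S$ and $x\in K^S$, define

$$M_i=\sum_{\rho\in S}\frac{x_\rho\,\alpha_\rho^{\,i}}{\delta_S(\rho)} .$$

Let $\mathcal X_S$ consist of those $x$ for which

$$M_0=1,\qquad M_1=\dots=M_{t-1}=0,\qquad L(M_t)=0.\tag{4}$$

We first verify the defining property of a row system. Let $T\subset S$ have size $w-t$, and put $J=S\setminus T$ and $\Pi_J(Y)=\prod_{\rho\in J}(Y-\alpha_\rho)$. For $\rho\in T$ we have $\delta_S(\rho)=\delta_T(\rho)\Pi_J(\alpha_\rho)$, and for $\rho\in J$ we have $\Pi_J(\alpha_\rho)=0$. By (4), and because the characteristic is two,

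$$\sum_{\rho\in T}\frac{x_\rho}{\delta_T(\rho)}=\sum_{\rho\in S}\frac{x_\rho\Pi_J(\alpha_\rho)}{\delta_S(\rho)}=M_t+\prod_{\rho\in J}\alpha_\rho .$$

The left side depends only on $T$ and the restriction of $x$ to $T$. Applying $L$ removes $M_t$, so by Lemma 6 these data determine $J$, and hence $S$. The prescribed values of $M_0,\dots,M_{t-1}$ then give a nonsingular Vandermonde system for the $t$ remaining entries of $x$.

It remains to count. Since $w\geq t+1$, the linear map $x\mapsto(M_0,\dots,M_t)$ is onto $K^{t+1}$. Therefore

$$|\mathcal X_S|=|K|^{w-t-1}|\ker L|\ge\frac{|K|^{w-t}}{2^{h+rt}}=\frac{m^t}{t!\,2^h}\cdot t!\,R^{-t}|K|^{w-t}.$$

By the choice of $m$, we have $t!\,2^h<t!\binom{m+t}t\le(m+t)^t$. So the first factor on the right is at least $1-t^2/m\ge1-\epsilon$. □

*Theorem 2:* Let $d$ be odd, or let $q=2$. For every $\epsilon\in(0,1)$ there is $c>0$ such that, for all sufficiently large $n$ and all $t<w\le n^c$,

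$$A_q(n,d,w)\ge(1-2\epsilon)\,U_q(n,d,w).$$

*Proof:* We may assume that $d$ is odd. Take the row system of Lemma 7 and $c=\min\{1/20,1/(2C)\}$, and apply Lemma 5 with $\theta=1$. □

## V. $A_q(n,2t+2,w)$

Now let $q\ge3$ and $d=2t+2$. By (2) and Lemma 5, we need a detector of efficiency close to $1/g$.

### A. Failure of the Exact Parity Check

Say that a code has *exact parity* if the following holds for every set $T$ of $w-t$ coordinates: all codewords whose support contains $T$ have the same symbol sum on $T$, modulo $g$. This is the obvious way to obtain the distance two required in the proof of Lemma 1. The next lemma explains why we avoid it.

*Lemma 8:* A code of weight $w$ with exact parity has at most $g\binom nw$ codewords. Every $(n,2t+2,w)_3$-code of size $U_3(n,2t+2,w)$ has exact parity.

*Proof:* Take two codewords with the same support. Their difference has sum zero modulo $g$ on every $(w-t)$-subset of the support. Since $1\le w-t<w$, we may compare subsets that differ in one element, and this shows that the difference is constant modulo $g$. So each support carries at most $g$ codewords.

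If $q=3$ and equality holds in Lemma 1, then the restrictions to each $T$ form an independent set containing half the vertices of a hypercube. Such a set is one of the two parity classes. □

By (2), codes with exact parity have size $o(U_q(n,d,w))$ as soon as $g^w/n^t\to\infty$. In particular, the ternary bound is never attained exactly when $w>t\log_2n+t+2$. We show that it is still attained asymptotically for much larger weights.

### B. An Approximate Parity Check

*Lemma 9:* For each $\epsilon\in(0,1/2)$ there is a constant $C'=C'(q,t,\epsilon)$ with the following property. For every $w>t$, there is a detector of efficiency $(1-2\epsilon)/g$ with

$$\log|Z|\le C'\log w\,\log(C'\log w).$$

*Proof:* Put $\eta=\epsilon/(gt^2)$ and $D_0=\lceil4\eta^{-2}\log w\rceil$. Choose a prime $p$ with $gD_0\le p\le2gD_0$, and set $D=\lfloor p/g\rfloor\ge D_0$. Let $u_1,\dots,u_w\in\{\pm1\}^D$ be as in Lemma 3. Take $Z=\mathbb F_{p^D}$, which satisfies the stated size bound.

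Let $(\omega_i)$ be a basis of $Z$ over $\mathbb F_p$, and let $(\omega_i^*)$ be its dual basis for the trace form. Define

$$\beta_k=\sum_iu_{k,i}\,\omega_i,\qquad\beta_k^*=\sum_iu_{k,i}\,\omega_i^* .$$

The $\beta_k$ are distinct, since the $u_k$ are distinct and $p$ is odd. Moreover, $\operatorname{Tr}(\beta_j\beta_k^*)\equiv\langle u_j,u_k\rangle\pmod p$.

Write $N_i=\sum_kz_k\beta_k^{\,i}$ and $\ell=\lceil(1-\epsilon)D\rceil$. Let $\mathcal Z$ consist of the pairs $(z,v)$ satisfying

$$N_0=\dots=N_{t-2}=0,\qquad N_{t-1}=\sum_kv_k\beta_k^*,\tag{5}$$

$$D\sum_kv_k-\operatorname{Tr}N_t\in\{0,1,\dots,\ell-1\}\pmod p.\tag{6}$$

The map $z\mapsto(N_0,\dots,N_t)$ is onto $Z^{t+1}$, and the fibers of the trace have equal size. So each $v$ is paired with exactly $(\ell/p)|Z|^{w-t}$ vectors $z$. As $p<g(D+1)$ and $D\ge1/\epsilon$, we have $\ell/p\ge(1-2\epsilon)/g$.

If $v=\tilde v$, then (5) gives $\Delta N_0=\dots=\Delta N_{t-1}=0$. Property (D1) follows from the Vandermonde determinant.

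For (D2), suppose that $\Delta z$ vanishes outside $J$, that $\Delta v$ vanishes outside $J\cup\{k\}$, and that $\Delta v_k\ne0$. Let $\Pi_J(Y)=\prod_{j\in J}(Y-\beta_j)$. By (5),

$$0=\sum_i\Delta z_i\,\Pi_J(\beta_i)=\Delta N_t-\Big(\sum_{j\in J}\beta_j\Big)\Delta N_{t-1}.$$

Substitute the value of $\Delta N_{t-1}$ from (5), and take traces. We obtain

$$\operatorname{Tr}\Delta N_t\equiv\sum_{j\in J}\ \sum_{i\in J\cup\{k\}}\Delta v_i\,\langle u_j,u_i\rangle=D\sum_{j\in J}\Delta v_j+H\pmod p,$$

where the integer $H$ collects the $t^2$ terms with $i\ne j$. Thus $|H|\le t^2g\eta D=\epsilon D$.

The left sides of (6) for the two pairs therefore differ by $D\,\Delta v_k-H$ modulo $p$; the terms $D\,\Delta v_j$ with $j\in J$ have canceled. Now

$$D\le|D\,\Delta v_k|\le(g-1)D\le p-D .$$

So $D\,\Delta v_k-H$ is at distance at least $(1-\epsilon)D$ from every multiple of $p$. But (6) requires this distance to be at most $\ell-1<(1-\epsilon)D$, a contradiction. □

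*Theorem 3:* Let $q\ge3$ and let $d\geq4$ be even. For every $\epsilon\in(0,1/4)$ there is $c>0$ such that, for all sufficiently large $n$ and all $t<w\le n^{c/\log\log n}$,

$$A_q(n,d,w)\ge(1-4\epsilon)\,U_q(n,d,w).$$

*Proof:* Use the row system of Lemma 7 and the detector of Lemma 9. For large $n$ and $w\le n$,

$$\log(R|X||Z|)\le(C+2C'\log\log n)\log w .$$

If $c$ is small enough, this is at most $\frac12\log n$ in the stated range, and $w\le n^{1/20}$. By Lemma 5 and (2), the ratio $A_q(n,d,w)/U_q(n,d,w)$ is at least

$$(1-\epsilon)(1-2\epsilon)(1-\epsilon/2)(1-3n^{-1/60}),$$

which exceeds $1-4\epsilon$ for large $n$. □

Combining Lemma 1, (2), and Theorems 2 and 3 gives our main result.

*Theorem 4:* Fix $q\ge2$ and $d\ge3$. If $w=w(n)>t$ and $\log w=o(\log n/\log\log n)$, then

$$A_q(n,d,w)\sim U_q(n,d,w)\sim\frac{t!}{n^t}\binom nw(q-1)^{w-\lfloor d/2\rfloor}.$$

If $d$ is odd or $q=2$, it suffices that $\log w=o(\log n)$.

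For $(d,w)=(4,3)$, this is the formula $A_q(n,4,3)\sim(q-1)n^2/6$ of [1]. Randomness enters the construction only through Lemma 3, where it can be removed by the method of conditional expectations. Codewords are produced by choosing the rows and the free labels, and then solving linear equations.

## VI. WEIGHTS UP TO A POWER OF $n$

The alphabet $Z$ in Lemma 9 has quasi-polynomial size in $w$. Here we give a detector with a polynomial alphabet, at a polylogarithmic cost in efficiency. It exploits the fact that a small positive integer cannot vanish modulo a larger prime.

*Lemma 10:* There is a constant $C''=C''(q,t)$ such that, for every $w>t$, there is a detector of efficiency $1/(C''(\log w)^{4t})$ with $|Z|\le w^{C''}$.

*Proof:* Let $D\ge2$ be the least integer with $D^D\ge w$, so that $D\log D=O(\log w)$. Put $p_0=\max\{g,(2D^2)^{2t}\}$, and choose a prime $p$ with $p_0<p\le2p_0$. Let $F=\mathbb F_p(\xi)$ have degree $4tD+1$ over $\mathbb F_p$. The powers $\xi^i$, $|i|\le2tD$, form a basis of $F$. Let $\lambda:F\to\mathbb F_p$ extract the coefficient of $\xi^0$.

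Choose distinct vectors $b_1,\dots,b_w\in\{0,\dots,D-1\}^D$, and define the integer Laurent polynomials

$$B_k(V)=\sum_{i=1}^Db_{k,i}\,(V^i+V^{-i}).$$

The elements $\beta_k=B_k(\xi)\in F$ are distinct. For a $t$-set $J\subset[w]$, put $\Pi_J(Y)=\prod_{j\in J}(Y-\beta_j)$. We claim that

$$\lambda\big(\Pi_J(\beta_k)^2\big)\ne0\quad\text{for all }k\notin J.\tag{7}$$

Indeed, $G=\prod_{j\in J}(B_k-B_j)$ is a nonzero Laurent polynomial, invariant under $V\mapsto V^{-1}$, with exponents in $[-tD,tD]$. The constant term of $G^2$ is therefore the sum of the squares of the coefficients of $G$. The absolute values of these coefficients sum to at most $(2D^2)^t$, so this constant term lies in $[1,p_0]$. Its reduction modulo $p$ is the left side of (7), which proves the claim.

Take $Z=F^2$, and write $z_k=(z_k^0,z_k^1)$. For a polynomial $f$ over $F$, define

$$\Phi(f)=\sum_{k=1}^w\big((z_k^0+v_k)f(\beta_k)+z_k^1f'(\beta_k)\big).$$

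Let $\mathcal Z$ consist of the pairs $(z,v)$ such that $\Phi(Y^i)=0$ for $0\le i<2t$, and $\lambda(\Phi(Y^{2t}))=0$.

For fixed $v$, Lemma 2 shows that the affine map $z\mapsto(\Phi(1),\dots,\Phi(Y^{2t}))$ is onto $F^{2t+1}$. Hence the efficiency is $1/p$. Lemma 2, with multiplicity two at each of at most $t$ points, also gives (D1).

Under the hypotheses of (D2), apply $\Delta\Phi$ to the monic polynomial $\Pi_J^2$. This polynomial and its derivative vanish at $\beta_j$ for every $j\in J$, so

$$\Delta\Phi(Y^{2t})=\Delta\Phi(\Pi_J^2)=\Delta v_k\,\Pi_J(\beta_k)^2 .$$

Applying $\lambda$ and using (7), we get $\Delta v_k\equiv0\pmod p$. As $|\Delta v_k|<p$, this proves (D2).

Finally, $p=O((\log w)^{4t})$, and $\log|Z|=2(4tD+1)\log p=O(\log w)$. □

*Theorem 5:* Fix $q\ge2$ and $d\ge3$. There are positive constants $c$ and $c'$ such that, for all sufficiently large $n$ and all $t<w\le n^c$,

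$$U_q(n,d,w)\ \ge\ A_q(n,d,w)\ \ge\ \begin{cases}c'\,U_q(n,d,w),&\text{if $d$ is odd,}\\[2pt] c'(\log w)^{-4t}\,U_q(n,d,w),&\text{if $d$ is even.}\end{cases}$$

*Proof:* The upper bound is Lemma 1. For odd $d$, apply Theorem 2 with $\epsilon=1/4$. For even $d$, apply Lemma 5 to the row system of Lemma 7 with $\epsilon=1/2$ and the detector of Lemma 10. Here $R|X||Z|\le w^{C+C''}$, which is at most $\sqrt n$ when $c$ is small. □

## VII. CONCLUSION

We have determined $A_q(n,d,w)$ asymptotically for all fixed $q$ and $d\geq3$, and all weights up to $n^{o(1/\log\log n)}$. For even distance, this range extends far beyond the logarithmic weights at which exact parity checks fail.

Weights close to $n$ lead to a long-standing difficulty. The codewords on a most popular support form a $(q-1)$-ary code of length $w$, distance $d$, and size at least $A_q(n,d,w)/\binom nw$. So if (1) is tight up to a factor $n^{o(1)}$ at $w=n^\alpha$, then there are unrestricted $(q-1)$-ary codes of length $w$ and redundancy at most $(t/\alpha+o(1))\log_{q-1}w$. For $d\geq6$ and $\alpha>t/(d-3)$, this would improve the coefficient $d-3$ of [10]. The following question concerns smaller weights and may be more accessible.

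*Problem 1:* For $q\ge3$ and even $d$, is there $c>0$ such that $A_q(n,d,w)\sim U_q(n,d,w)$ for all $t<w\le n^c$?

By Lemmas 5 and 7, detectors of efficiency $(1-\epsilon)/g$ with $|Z|\le w^{O_\epsilon(1)}$ would already extend Theorem 4 to all weights $w=n^{o(1)}$.
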